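\documentclass[review]{elsarticle}
\usepackage{amssymb,amsmath}

\newcommand{\GeV}{\mbox{GeV}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\sla}[1]{\not\!#1}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\kh}{\hat{\boldsymbol{k}}}
\newcommand{\ep}{\boldsymbol{\epsilon}}

\begin{document}
\begin{frontmatter}

\title{A Spin-Orbit Sum Rule for Hadronic Production of $\chi_c$-mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inclusive production of $\chi_{cJ}$ mesons in hadron collisions is studied at leading order in the quark velocity. We show that the combination $\sigma(\chi_{c1})+2\sigma(\chi_{c0})-\sigma(\chi_{c2})$ is free of the leading color-octet contributions and equals the color-singlet $\eta_c$ cross section times $6|R'(0)|^2/(m^2|R(0)|^2)$. At order $\alpha_s^3$ this sum rule is exact in the quark channels, and its relative error in gluon fusion is below $M^4/(3p_T^2m_T^2)$. At high $p_T$ it is exact for the lowest-order fragmentation functions of a gluon and of a quark pair, to all orders in the hard scattering and the evolution. The observable $X=\chi_{c2}/\chi_{c1}-2\chi_{c0}/\chi_{c1}$ then separates the production mechanisms without a fit. It equals 1 for color octets and 0 for direct color-singlet production at high $p_T$. For lowest-order gluon fragmentation with a steeply falling spectrum, positivity gives $0.82<X<1$ for any octet matrix element.
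\end{abstract}

\end{frontmatter}

\section{Introduction}

Hadronic production of $P$-wave charmonia is a basic test of nonrelativistic QCD (NRQCD) \cite{BBL}, because color-singlet (CS) and color-octet (CO) quark pairs contribute at the same order in the quark velocity $v$. Likhoded, Luchinsky and Poslavsky \cite{LLP} proposed to separate the two mechanisms with the ratios $r_{21}=\sigma_2/\sigma_1$ and $r_{01}=\sigma_0/\sigma_1$, where $\sigma_J$ is the cross section of $\chi_{cJ}$. Their fit at order $\alpha_s^3$ gave a dominant CS term, a small $P$-wave octet and a negligible $S$-wave octet.

The outcome of such a fit depends on the order of the calculation. At order $\alpha_s^4$ the CS coefficients become negative at high transverse momentum $p_T$, and the $S$-wave octet is needed \cite{MWC}. Later analyses added fragmentation logarithms \cite{Bodwin16,Bertone}, potential NRQCD \cite{BCV}, soft-gluon effects \cite{Chung23,CMM,CKL} and relativistic corrections \cite{HKZ}. Their predictions for the ratios, and those for polarizations \cite{Faccioli}, require an octet parameter taken from data. The division into CS and CO parts also depends on the NRQCD factorization scale.

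Here we obtain a relation between the ratios that contains no octet parameter, parton distribution or factorization scale:
\begin{equation}
\Sigma\equiv\sigma_1+2\sigma_0-\sigma_2=C\,\sigma_\eta,\qquad
C=\frac{6\,|R'(0)|^2}{m^2\,|R(0)|^2}.
\label{eq:rule}
\end{equation}
In this formula $\sigma_\eta$ is the CS cross section of $\eta_c$, $m$ is the quark mass, $R(0)$ is the $S$-wave radial function at the origin, and $R'(0)$ is the derivative of the $P$-wave one. We establish where (\ref{eq:rule}) is exact and compute the remainder in the two lowest-order channels where it is not. From it we derive a two-sided bound on $r_{21}-2r_{01}$.

The separate cross sections and fragmentation functions have long been known \cite{GTW,BY,CWT,MQZ}. Positivity was used in \cite{BY} to bound the octet matrix element. To our knowledge neither the relation (\ref{eq:rule}) nor the bound has been noticed.

Section 2 proves the sum rule for partonic processes and fragmentation functions. Section 3 turns to hadronic cross sections, derives the bound and discusses higher orders. The results are summarized in the conclusion.

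\section{Partonic Processes}

We assume NRQCD factorization at leading order in $v$, so all mesons have the mass $M=2m$. The operator $\bv L\cdot\bv S$ has eigenvalues $-2,-1,1$ for $J=0,1,2$. Hence $-\Sigma$ is the cross section weighted with the spin-orbit correlation of the pair.

Consider the octet terms first. Any term proportional to $2J+1$ cancels in $\Sigma$. This covers both channels of \cite{LLP}, ${}^3S_1^{[8]}$ and ${}^1P_1^{[8]}$, at every order in $\alpha_s$.

For ${}^3S_1^{[8]}$ the cancellation survives even if the long-distance factor depends on a direction, as it does for shape functions and soft functions \cite{Chung23,CKL}. By heavy quark spin symmetry \cite{BBL,CWT}, the density matrix of the multiplet is a product $\rho_S\otimes\rho_L$ of a short-distance spin matrix and a long-distance orbital matrix. Axial symmetry and parity give $\rho_L=\mathrm{diag}(x_T,x_L,x_T)$. Therefore
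\[
\Sigma=-\mathrm{tr}(\rho_S\bv S)\cdot\mathrm{tr}(\rho_L\bv L)=0 .
\]
In particular, for transverse spin, $\rho_S=\mathrm{diag}(1,0,1)$, the Clebsch--Gordan coefficients give
\begin{equation}
\sigma_0=\tfrac23x_T,\quad
\sigma_1^{(0)}=x_T,\quad
\sigma_1^{(1)}=\sigma_2^{(1)}=x_L,\quad
\sigma_2^{(0)}=\tfrac13x_T,\quad
\sigma_2^{(2)}=2x_T,
\label{eq:soft}
\end{equation}
where $\sigma_J^{(\lambda)}$ is summed over the helicities $\pm\lambda$. Up to a factor, $\Sigma$ is the only combination of the three unpolarized cross sections that vanishes for all $x_T$ and $x_L$.

For a CS pair we expand the amplitude in the quark momentum $\bv q$ in the pair rest frame:
\begin{equation}
\mathcal M=\xi^\dagger\left[T_0+T_{ij}\,\sigma^i q^j/m+\dots\right]\xi' .
\end{equation}
The dots stand for ${}^3S_1$, ${}^1P_1$ and higher orders in $\bv q$. With a common proportionality factor,
\[
\sigma_\eta\propto|R(0)|^2|T_0|^2,\qquad
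\sigma_J\propto\frac{3|R'(0)|^2}{m^2}\,|T^{(J)}|^2 ,
\]
where $T^{(0)},T^{(1)},T^{(2)}$ are the trace, antisymmetric and symmetric traceless parts of $T_{ij}$. We have $|T^{(0)}|^2=|T_{ii}|^2/3$ and $|T^{(0)}|^2-|T^{(1)}|^2+|T^{(2)}|^2=T^*_{ij}T_{ji}$. So (\ref{eq:rule}) holds whenever
\begin{equation}
\Lambda\equiv|T_{ii}|^2-T^*_{ij}T_{ji}=2|T_0|^2
\label{eq:Lambda}
\end{equation}
after the sum over unobserved spins.

We now prove (\ref{eq:Lambda}) for the vertex of the pair with one real and one virtual gluon. Set $m=1$. The real gluon has momentum $k=\omega(1,\kh)$, with $\omega<0$ if it is incoming, and a real polarization $\ep\perp\kh$. The virtual gluon has momentum $K=p_1+p_2+k$ and an arbitrary complex polarization $a$. The vertex is conserved, so a shift of $a$ along $K$ makes $a^0=0$. The two diagrams give, to first order in $\bv q$,
\begin{align}
\mathcal M&=\bar u\left[\frac{2p_1\!\cdot\!\epsilon+\sla\epsilon\sla k}{2p_1\!\cdot\! k}\sla a
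-\sla a\,\frac{2p_2\!\cdot\!\epsilon-\sla\epsilon\sla k}{2p_2\!\cdot\! k}\right]v\nonumber\\
&=\bar u\left[-\frac{2\bv q\cdot\ep}{\omega}\sla a+\frac{\{\sla\epsilon\sla k,\sla a\}}{2\omega}
+\bv q\cdot\kh\,\frac{[\sla\epsilon\sla k,\sla a]}{2\omega}\right]v .
\label{eq:vertex}
\end{align}
Between $\xi^\dagger$ and $\xi'$ the bilinears reduce to
\[
\gamma^0\to0,\qquad \bv\gamma\to\bv\sigma,\qquad \gamma^0\gamma_5\to1,\qquad
\bv\gamma\gamma_5\to i\bv\sigma\times\bv q .
\]
The three terms of (\ref{eq:vertex}) become, in order,
\begin{gather*}
\frac2\omega(\bv q\cdot\ep)(\bv\sigma\cdot\bv a),\qquad
i\ep\cdot(\kh\times\bv a)-(\ep\times\bv a)\cdot(\bv\sigma\times\bv q),\\
(\bv q\cdot\kh)\left[(\bv\sigma\cdot\ep)(\kh\cdot\bv a)-(\bv\sigma\cdot\kh)(\ep\cdot\bv a)\right].
\end{gather*}
Put $b=1+2/\omega$, and let $\bv a^\perp$ be the part of $\bv a$ orthogonal to $\kh$. Then
\begin{equation}
T_0=i\ep\cdot(\kh\times\bv a),\qquad
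T_{ij}=b\,a_i\epsilon_j-\epsilon_ia^\perp_j-\hat k_i\hat k_j\,\ep\cdot\bv a .
\label{eq:T}
\end{equation}
It follows that $T_{ii}=(b-2)\,\ep\cdot\bv a$ and $T^*_{ij}T_{ji}=(b^2+2)|\ep\cdot\bv a|^2-2b|\bv a^\perp|^2$, so
\[
\Lambda=(2-4b)|\ep\cdot\bv a|^2+2b|\bv a^\perp|^2 .
\]
The sum over the two polarizations $\ep$ turns both $|\ep\cdot\bv a|^2$ and $|T_0|^2$ into $|\bv a^\perp|^2$. The dependence on $b$ drops out:
\begin{equation}
\sum_{\epsilon}\Lambda=2|\bv a^\perp|^2=2\sum_\epsilon|T_0|^2 .
\label{eq:identity}
\end{equation}

At order $\alpha_s^3$ the CS processes $q\bar q\to Hg$ and $qg\to Hq$, with $H=\eta_c$ or $\chi_{cJ}$, contain only this vertex, and $a$ is the light-quark current. They therefore obey (\ref{eq:rule}) at every point of phase space.

The process $gg\to Hg$ has further diagrams. In terms of $\PP=(\hat s\hat t+\hat t\hat u+\hat u\hat s)/M^4$ and $\QQ=\hat s\hat t\hat u/M^6$, its CS cross sections are \cite{GTW}
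\begin{align}
\frac{d\hat\sigma_\eta}{d\hat t}&=\frac{\pi\alpha_s^3|R(0)|^2}{M^3\hat s^2}\,
\frac{\PP^2[(1-\PP)^2+2\QQ]}{\QQ(\QQ-\PP)^2},\nonumber\\
\frac{d\hat\sigma_J}{d\hat t}&=\frac{4\pi\alpha_s^3|R'(0)|^2}{M^5\hat s^2}\,
\frac{F_J}{\QQ(\QQ-\PP)^4},
\end{align}
where
\begin{align*}
F_0={}&9\PP^4(1-\PP)^2-6\PP^3\QQ(2-5\PP+\PP^2)-\PP^2\QQ^2(1+2\PP-\PP^2)\\
&+2\PP\QQ^3(1-\PP)+6\QQ^4,\\
F_1={}&3\PP^2\QQ\left[\PP^2(1-4\PP)-2\QQ(1-5\PP-\PP^2)-15\QQ^2\right],\\
F_2={}&12\PP^4(1-\PP)^2-3\PP^3\QQ(8-\PP+4\PP^2)-2\PP^2\QQ^2(7-43\PP-\PP^2)\\
&+\PP\QQ^3(16-61\PP)+12\QQ^4 .
\end{align*}
Comparing powers of $\QQ$, one finds
\begin{align*}
F_1+2F_0-F_2={}&6\PP^2(\QQ-\PP)^2[(1-\PP)^2+2\QQ]\\
&+12\PP\QQ(\PP-\QQ)(\PP+\QQ+2\PP^2).
\end{align*}
The first line is the sum rule. Thus $\Sigma=C\sigma_\eta(1+\delta)$, where, with $p=-\PP$,
\begin{equation}
\delta=\frac{2\QQ}{p(p+\QQ)}\,Y,\qquad Y=\frac{2p^2-p+\QQ}{(1+p)^2+2\QQ}.
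\end{equation}
In the physical region, with $m_T^2=p_T^2+M^2$, the remainder obeys
\begin{equation}
-\frac1{24}<\delta<\min\left(\frac13,\ \frac{M^4}{3p_T^2m_T^2}\right),
\qquad \delta>0\ \text{ for }\ p_T\ge M/2 .
\label{eq:delta}
\end{equation}

To prove this, set $M=1$, $\tau=p_T^2$ and $x=\hat s-1$. Then
\[
\QQ=\hat s^2\tau,\qquad p=\hat s(x-\tau),\qquad p+\QQ=\hat sx(1+\tau),\qquad 4\hat s\tau\le x^2 .
\]
The last condition gives $x>4\tau$. Since $Y<2$,
\[
\delta<\frac{4\tau}{x(x-\tau)(1+\tau)}<\frac1{3\tau(1+\tau)} .
\]
For $\tau\ge1/4$ we have $p>1/2$, so $Y>0$.

The same condition gives $p\ge x+3x^2/4$ and $\QQ\le x^2(1+x)/4\le p^2/4$. The factor in front of $Y$ is therefore at most $2/(4+p)$. Also
\[
-\frac1{12}\le Y\le\max\left(\frac12,\ \frac{2p^2}{(1+p)^2}\right),
\]
where the lower bound follows from $(5p-1)^2\ge0$. This gives $\delta>-1/24$. It also gives $\delta<1/3$, because $(4+p)(1+p)^2-12p^2=p(p-3)^2+4>0$.

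At high $p_T$ the large higher-order corrections are organized by the factorization formula \cite{KMQS}
\begin{equation}
d\sigma_H=\sum_i d\hat\sigma_i\otimes D_{i\to H}+\sum_\kappa d\hat\sigma_\kappa\otimes D_{\kappa\to H}.
\label{eq:fact}
\end{equation}
The first sum, over single partons, is the leading power of $1/p_T$. The second, over states of a $c\bar c$ pair, is the next power. The hard coefficients and the linear evolution equations do not depend on $H$. A linear relation among the input functions at the scale of order $m$ is therefore inherited by the cross sections, to all orders in the hard scattering and the evolution. The CO inputs cancel in $\Sigma$, and light quarks have no CS input at order $\alpha_s^2$. Three CS inputs remain: those of a gluon, a pair and a charm quark.

The gluon input at order $\alpha_s^2$ is a phase-space integral of the squared vertex (\ref{eq:vertex}). Regulate it by a lower cut on $\omega$. By (\ref{eq:identity}) the sum rule holds for the integrand, and the integral for $\Sigma$ converges when the cut is removed. Another infrared scheme only shifts the octet matrix element. Hence
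\begin{equation}
D_{g\to\chi_{c1}}(z)+2D_{g\to\chi_{c0}}(z)-D_{g\to\chi_{c2}}(z)=C\,D_{g\to\eta_c}(z).
\label{eq:FFrule}
\end{equation}

This can be checked against the known CS functions \cite{BY,MQZ}. With $\NN=\alpha_s^2|R'(0)|^2/(9\pi m^5)$ and the NRQCD scale set to $2m$, they are
\begin{gather}
D_{g\to\chi_{cJ}}=\NN\left[\frac{(2J+1)z}{(1-z)_+}+Q_J\,\delta(1-z)+P_J(z)\right],\label{eq:FF}\\
D_{g\to\eta_c}=\frac{\alpha_s^2|R(0)|^2}{24\pi m^3}\,f(z),\qquad f(z)=3z-2z^2+2(1-z)\ln(1-z),\nonumber
\end{gather}
where $(Q_0,Q_1,Q_2)=(1/4,\,3/8,\,7/8)$ and
\begin{align*}
P_0&=\tfrac18z(85-26z)+\tfrac94(5-3z)\ln(1-z),\qquad P_1=-\tfrac34z(1+4z),\\
P_2&=\tfrac54z(11-4z)+9(2-z)\ln(1-z).
\end{align*}
Indeed $Q_1+2Q_0-Q_2=0$ and $P_1+2P_0-P_2=\frac94f$, as (\ref{eq:FFrule}) requires.

The pair input at order $\alpha_s^0$ is built from the bilinears $\bar u\sla\ell\gamma_5v$, $\bar u\sla\ell v$ and $\bar u\sla\ell\gamma^{1,2}v$, where $\ell=(1,0,0,-1)$. Each is multiplied by a function of the quark momentum fraction, that is, of $q^3$. Apart from ${}^1P_1$ terms, the three structures reduce to $1+i(\bv\sigma\times\bv q)^3$, $\sigma^3$ and $\sigma^{1,2}$. The most general amplitude is thus
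\[
\phi_0(q^3)\left[1+i(\bv\sigma\times\bv q)^3\right]+\phi_i(q^3)\,\sigma^i ,
\]
so that
\[
T_0=\phi_0(0),\qquad T_{ij}=i\phi_0(0)\,\varepsilon_{ij3}+\phi_i'(0)\,\delta_{j3}.
\]
Now $T_{ii}=\phi_3'(0)$ and $T^*_{ij}T_{ji}=|\phi_3'(0)|^2-2|\phi_0(0)|^2$. Equation (\ref{eq:Lambda}) holds for arbitrary functions $\phi$, and hence for any hard coefficient $d\hat\sigma_\kappa$.

The charm quark input describes a meson accompanied by open charm. At order $\alpha_s^2$ the CS functions are \cite{BCY,MQZ}
\begin{align*}
D_{c\to\eta_c}&=\frac{8\alpha_s^2|R(0)|^2}{81\pi m^3}\,\frac{z(1-z)^2}{(2-z)^6}\,(48+8z^2-8z^3+3z^4),\\
D_{c\to\chi_{cJ}}&=\frac{8\alpha_s^2|R'(0)|^2}{81\pi m^5}\,\frac{z(1-z)^2}{(2-z)^8}\,V_J ,
\end{align*}
with
\begin{align*}
V_0&=192+384z+528z^2-1376z^3+1060z^4-376z^5+59z^6,\\
V_1&=12\,(96-288z+496z^2-408z^3+202z^4-54z^5+7z^6),\\
V_2&=8\,(48-192z+480z^2-668z^3+541z^4-184z^5+23z^6).
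\end{align*}
Here the sum rule has a remainder, which is positive:
\begin{multline}
D_{c\to\chi_{c1}}+2D_{c\to\chi_{c0}}-D_{c\to\chi_{c2}}-CD_{c\to\eta_c}\\
=\frac{256\,\alpha_s^2|R'(0)|^2}{27\pi m^5}\,\frac{z^3(1-z)^2(7+2z)}{(2-z)^6}.
\label{eq:charm}
\end{multline}

\section{Hadronic Production and Ratios of Cross Sections}

The bounds (\ref{eq:delta}) survive convolution with any non-negative parton distributions. At order $\alpha_s^3$, for any collision energy and rapidity interval and for $p_T\ge M/2$,
\begin{equation}
1\le\frac{d\Sigma/dp_T}{C\,d\sigma_\eta/dp_T}\le1+\frac{M^4}{3p_T^2m_T^2}.
\label{eq:hadronic}
\end{equation}
The allowed deviation is $1/60$ at $p_T=2M$ and $1/270$ at $p_T=3M$. At smaller $p_T$ the ratio stays between $23/24$ and $4/3$.

In (\ref{eq:fact}) with lowest-order CS inputs, the only violation of the sum rule is the charm term (\ref{eq:charm}). In particular, the sum rule is exact for the leading-power part of the order-$\alpha_s^4$ cross section without open charm. This is the part that contains the large negative CS corrections.

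In terms of the ratios of \cite{LLP}, equation (\ref{eq:rule}) reads
\begin{equation}
X\equiv r_{21}-2r_{01}=1-C\,\frac{\sigma_\eta}{\sigma_1}.
\label{eq:X}
\end{equation}
The values $|R(0)|^2=0.81\,\GeV^3$, $|R'(0)|^2=0.075\,\GeV^5$ \cite{EQ} and $m=1.5\,\GeV$ give $C\approx0.25$. The measured $\eta_c$ cross section is described by its CS part alone \cite{etac}. So (\ref{eq:X}) predicts the poorly known $\chi_{c0}$ rate from those of $\chi_{c1}$, $\chi_{c2}$ and $\eta_c$.

The observable $X$ is also useful without $\eta_c$ data. The octet terms considered above give $X=1$. The direct CS processes of order $\alpha_s^3$ have $\sigma_0:\sigma_1:\sigma_2\to1:6:2$ at high $p_T$, so they give $X=0$. In the high-$p_T$ formulas of \cite{LLP}, $1-X$ is therefore exactly the CS fraction of $\chi_{c1}$. At the next order gluon fragmentation appears, and it mixes the two colors. We now show that it nevertheless stays close to $X=1$.

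Write the contribution of the gluon input as
\begin{equation}
\sigma_H=\int_0^1dz\,W(z)\,D_{g\to H}(z).
\end{equation}
The weight $W$ contains the parton distributions, the hard scattering and the evolution. A gluon spectrum $d\sigma/dp_T\propto p_T^{-N}$ gives $W\propto z^{N-1}$. Scale-invariant scattering has $N=3$, and falling parton distributions make the spectrum steeper. We make three assumptions.
\begin{enumerate}
\item $W(z)/z^{N-1}$ is non-negative and non-decreasing.
\item $D_{g\to\chi_{cJ}}$ is the CS function of order $\alpha_s^2$ plus a term of the form (\ref{eq:soft}), with arbitrary distributions $x_T(z)$ and $x_L(z)$ of either sign. This includes the lowest-order octet term with any matrix element, shape function or alignment.
\item The resulting cross sections $\sigma_0$ and $\sigma_2^{(1)}$ are non-negative.
\end{enumerate}
Under these assumptions
\begin{equation}
X_N\le X<1,\qquad X_N=1-\frac94\,\frac{\langle f\rangle_N}{\langle G\rangle_N},
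\label{eq:bound}
\end{equation}
where $\langle f\rangle_N=\int_0^1z^{N-1}f\,dz$ and the function $G$ is given in (\ref{eq:G}) below. The values of $X_N$ are listed in table \ref{tab:bound}.

\begin{table}
\centering
\begin{tabular}{|c|c|c||c|c|}
\hline
$N$ & $\langle f\rangle_N$ & $\langle G\rangle_N$ & $X_N$ & $X_N'$\\
\hline\hline
3 & 0.16944 & 2.2185 & 0.828 & 0.868\\
4 & 0.13833 & 1.9698 & 0.841 & 0.878\\
5 & 0.11762 & 1.7828 & 0.851 & 0.884\\
6 & 0.10272 & 1.6353 & 0.858 & 0.889\\
\hline
\end{tabular}
\caption{Lower bounds (\ref{eq:bound}) and (\ref{eq:bound2}) on $X$, and hence on $\chi_{c2}/\chi_{c1}$, in gluon fragmentation. The bounds are rounded down.\label{tab:bound}}
\end{table}

The proof starts from the identity
\begin{equation}
\sigma_1=\tfrac32\sigma_0+\sigma_2^{(1)}+\left[\sigma_1^{(0)}-\tfrac32\sigma_0\right]+\left[\sigma_1^{(1)}-\sigma_2^{(1)}\right].
\label{eq:split}
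\end{equation}
By (\ref{eq:soft}), $x_T$ and $x_L$ cancel in both brackets. Their sum is therefore $\NN\int WG\,dz$, with a function $G$ fixed by the vertex (\ref{eq:T}).

To compute $G$, take $\kh=(s,0,c)$ and $\hat{\bv\theta}=(c,0,-s)$, where $s=\sin\theta$ and $c=\cos\theta$. Put $y=(1-c)/2$. The condition $z=\ell\cdot(p_1+p_2)/\ell\cdot K$ gives
\[
w\equiv\frac2\omega=\frac{2z(1-y)}{1-z}.
\]
We also abbreviate $h_1=1-2zy$ and $h_2=1-2y(1-z)$. The light-cone polarizations of the parent gluon are $a=e+\ell\,(\bv k\cdot\bv e)/\ell\cdot K$, with $\bv e=\bv e_1$ or $\bv e_2$. After the shift to $a^0=0$, the second is $\bv a=\bv e_2$, and the first obeys
\[
b\,\bv a=b\,h_1\hat{\bv\theta}+zs(w+2)\,\kh .
\]
The required components of $T_{ij}$ are given in table \ref{tab:T}. The entries of its last column add up to $-s^4[1+(1-z)^2]/(1-z)$.

\begin{table}
\centering
\begin{tabular}{|c|c||c|c|c|}
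\hline
$\bv e$ & $\ep$ & $T_{ii}$ & $T_{12}-T_{21}$ & $T_{13}T_{31}+T_{23}T_{32}$\\
\hline\hline
$\bv e_2$ & $\bv e_2$ & $w-1$ & $0$ & $s^2c^2$\\
$\bv e_2$ & $\hat{\bv\theta}$ & $0$ & $-(w+2)c$ & $-(w+1)s^2$\\
$\bv e_1$ & $\bv e_2$ & $0$ & $(w+2)h_2$ & $-h_1s^2$\\
$\bv e_1$ & $\hat{\bv\theta}$ & $(w-1)h_1$ & $0$ & $s^2c\,[(w+2)h_2-h_1c]$\\
\hline
\end{tabular}
\caption{Components of the vertex (\ref{eq:T}) in gluon fragmentation.\label{tab:T}}
\end{table}

The fragmentation function is an integral over $d^3k/\omega$ at fixed $z$, with the squared propagator $1/(K^2)^2$ and $K^2=4(1+\omega)$. This gives the measure
\[
\frac{9\NN}{16}\,z(1-z)\int_0^1\frac{dy}{(1-zy)^2},
\]
where the constant is fixed by (\ref{eq:FF}). The first bracket in (\ref{eq:split}) has the integrand $\frac12(T_{12}-T_{21})^2-\frac12T_{ii}^2$. The second has $-2(T_{13}T_{31}+T_{23}T_{32})$. The soft singularities cancel at each angle, so there is no $\delta(1-z)$ term. We obtain
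\begin{equation}
G(z)=-\tfrac3{16}z(89-18z)-\tfrac{27}8(5-3z)\ln(1-z)+18z\,[1+(1-z)^2]\,I(z),
\label{eq:G}
\end{equation}
where
\[
I(z)=\int_0^1\frac{y^2(1-y)^2\,dy}{(1-zy)^2}
=\frac{z(12-12z+z^2)+6(1-z)(2-z)\ln(1-z)}{3z^5}.
\]

Next we show that $G/f$ increases on $0<z<1$. The Taylor coefficients begin with $f_1=1$, $f_2=-1$, $G_1=111/80$ and $G_2=27/16$. For $n\ge3$ we have $f_n=2/[n(n-1)]$ and
\[
\frac{G_n}{f_n}=\frac{27}{16}(2n-5)+\frac{18(n-1)(n-2)(n^2+3n+12)}{(n+1)(n+2)(n+3)(n+4)} .
\]
Both terms grow with $n$. For the second, the ratio of consecutive values is
\[
\frac{n^4+6n^3+21n^2+16n}{n^4+6n^3+11n^2+6n-120}>1 .
\]

Let $f_n',G_n'$ be the partial sums of the coefficients, and let $f_n'',G_n''$ be the partial sums of these. The latter are the coefficients of $f/(1-z)^2$ and $G/(1-z)^2$, and they are positive. For $n=1,\dots,4$ the ratio $G_n''/f_n''$ equals $1.39$, $4.46$, $6.40$ and $7.56$. Moreover $G_4'/f_4'=10.68$ and $G_5/f_5=12.15$.

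The mediant of two fractions with positive denominators lies between them. Induction then gives
\[
\frac{G_n''}{f_n''}<\frac{G_n'}{f_n'}<\frac{G_{n+1}}{f_{n+1}}\qquad(n\ge4),
\]
and shows that $G_n''/f_n''$ increases for all $n$. By a standard argument \cite{BK}, the derivative of $G/f$ has the sign of
\[
\sum_{n>l}(n-l)\,(G_n''f_l''-G_l''f_n'')\,z^{n+l-1}>0 .
\]

The functions $G/f$ and $W/z^{N-1}$ are thus both non-decreasing. Chebyshev's integral inequality for the positive measure $z^{N-1}f\,dz$ gives
\[
\frac{\int WG\,dz}{\int Wf\,dz}\ge\frac{\langle G\rangle_N}{\langle f\rangle_N}.
\]
By (\ref{eq:split}) and assumption 3, $\sigma_1\ge\NN\int WG\,dz$. By (\ref{eq:FFrule}), $\Sigma=\frac94\NN\int Wf\,dz>0$. Since $X=1-\Sigma/\sigma_1$, this proves (\ref{eq:bound}).

Assumption 2 omits the longitudinal part of the octet function, which begins at order $\alpha_s^2$. With the usual isotropic matrix element it can be included, to any order, for a pure power $W=z^{N-1}$. In that case the octet cancels in $\sigma_1-3\sigma_0$ as well as in $\Sigma$. Equation (\ref{eq:FF}) and $\sigma_0\ge0$ then give
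\begin{equation}
X\ge1-\frac{\Sigma}{\sigma_1-3\sigma_0}
=1-\frac{\frac94\langle f\rangle_N}{\langle P_1-3P_0\rangle_N-\frac38}\equiv X_N' .
\label{eq:bound2}
\end{equation}
This requires a positive denominator, which is the case for the values of $N$ in table \ref{tab:bound}.

Since $r_{21}\ge X$, gluon fragmentation with the order-$\alpha_s^2$ functions used in \cite{Bodwin16,Bertone} cannot give $\chi_{c2}/\chi_{c1}$ below these bounds without a negative cross section. No choice of the octet parameter avoids this.

The bound also gives the CS fraction sought in \cite{LLP} without a fit. Suppose that a fraction $F$ of $\chi_{c1}$ comes from the direct CS processes at high $p_T$, and the rest from gluon fragmentation. Then $X/(1-F)$ obeys (\ref{eq:bound}), so
\begin{equation}
1-\frac{X}{X_N}\le F\le1-X .
\label{eq:F}
\end{equation}
For $N=5$ this interval is never wider than $0.15$.

LHCb has measured $\sigma_2/\sigma_1=0.79\pm0.08$ and $\sigma_0/\sigma_2=1.19\pm0.44$ for $4<p_T^{J/\psi}<20\,\GeV$, assuming unpolarized mesons \cite{LHCb}. We have added the errors in quadrature. Ignoring correlations, we get $X=-1.1\pm0.7$. This is about three standard deviations below the octet value, and it is compatible with the direct CS value. The sample is dominated by low $p_T$, so the comparison is only indicative.

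The effect of higher orders can be judged from the moments of the order-$\alpha_s^3$ CS gluon functions in table 2 of \cite{ZMMC}. They are given there for $b$ quarks, with $\alpha_s=0.181$ and all scales equal to $2m$. For $N=3,5,7,9$ the ratio of the corrected to the lowest-order moment is
\begin{align*}
\chi_1:&\quad 0.85,\quad 0.43,\quad 0.11,\quad -0.16,\\
\Sigma:&\quad 1.13,\quad 1.22,\quad 1.30,\quad \phantom{-}1.36 .
\end{align*}
The second line is our combination of the published numbers. It shows that $\Sigma$ is much more stable than the separate CS coefficients, which makes it the natural observable for extracting $|R'(0)|^2$.

The lower bound on $X$ is less stable. The same moments reduce $X_N'$ to $0.75$ for $N=3$ and to $0.56$ for $N=5$, and leave no useful bound at $N=7$. The entries of table \ref{tab:bound} are therefore statements about the order-$\alpha_s^2$ functions. Testing $X_N$ at the next order would need the polarized functions at order $\alpha_s^3$.

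\section{Conclusion}

We have shown that the spin-orbit combination $\sigma_1+2\sigma_0-\sigma_2$ is free of the leading octet terms and is fixed by CS production of $\eta_c$. The sum rule holds at order $\alpha_s^3$ for all $p_T$, with the remainder bounded in (\ref{eq:delta}). At high $p_T$ it holds for the first two powers of $1/p_T$, with lowest-order inputs and any order of hard scattering and evolution, apart from the explicit charm term (\ref{eq:charm}). Together with positivity it confines lowest-order gluon fragmentation to $0.82<X<1$. The direct CS fraction, which was fitted in \cite{LLP}, can then be read off from the two ratios through (\ref{eq:F}). The same results apply to $\chi_b$ and $\eta_b$.

We do not claim that the equality with the $\eta_c$ rate survives radiative corrections to the input fragmentation functions, or corrections of order $v^2$. The latter include spin-symmetry breaking in the octet term, which may be comparable to the small fragmentation part of $\Sigma$. A measurement of $\chi_{c0}$ production above $10\,\GeV$, in the same acceptance as $\chi_{c1}$, $\chi_{c2}$ and $\eta_c$, would test the sum rule directly.

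\begin{thebibliography}{99}

\bibitem{BBL} G.T.~Bodwin, E.~Braaten, G.P.~Lepage, Phys. Rev. D 51 (1995) 1125.

\bibitem{LLP} A.K.~Likhoded, A.V.~Luchinsky, S.V.~Poslavsky, arXiv:1305.2389.

\bibitem{MWC} Y.-Q.~Ma, K.~Wang, K.-T.~Chao, Phys. Rev. D 83 (2011) 111503.

\bibitem{Bodwin16} G.T.~Bodwin, K.-T.~Chao, H.S.~Chung, U-R.~Kim, J.~Lee, Y.-Q.~Ma, Phys. Rev. D 93 (2016) 034041.

\bibitem{Bertone} V.~Bertone, J.-P.~Lansberg, K.~Lynch, T.R.~Rabemananjara, arXiv:2610.02096.

\bibitem{BCV} N.~Brambilla, H.S.~Chung, A.~Vairo, JHEP 09 (2021) 032.

\bibitem{Chung23} H.S.~Chung, JHEP 07 (2023) 007.

\bibitem{CMM} A.-P.~Chen, Y.-Q.~Ma, C.~Meng, Phys. Rev. D 108 (2023) 014003; A.-P.~Chen, J.~Guo, Y.-Q.~Ma, arXiv:2609.24674.

\bibitem{CKL} H.S.~Chung, U-R.~Kim, J.~Lee, arXiv:2408.04255; arXiv:2602.12611.

\bibitem{HKZ} Z.-G.~He, B.A.~Kniehl, P.~Zhang, arXiv:2602.16920.

\bibitem{Faccioli} P.~Faccioli et al., Eur. Phys. J. C 78 (2018) 268.

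\bibitem{GTW} R.~Gastmans, W.~Troost, T.T.~Wu, Nucl. Phys. B 291 (1987) 731.

\bibitem{BY} E.~Braaten, T.C.~Yuan, Phys. Rev. Lett. 71 (1993) 1673; Phys. Rev. D 50 (1994) 3176.

\bibitem{CWT} P.~Cho, M.B.~Wise, S.P.~Trivedi, Phys. Rev. D 51 (1995) 2039; P.~Cho, M.B.~Wise, Phys. Lett. B 346 (1995) 129.

\bibitem{MQZ} Y.-Q.~Ma, J.-W.~Qiu, H.~Zhang, Phys. Rev. D 89 (2014) 094029; Phys. Rev. D 89 (2014) 094030; JHEP 06 (2015) 021.

\bibitem{KMQS} Z.-B.~Kang, Y.-Q.~Ma, J.-W.~Qiu, G.~Sterman, Phys. Rev. D 90 (2014) 034006; S.~Fleming, A.K.~Leibovich, T.~Mehen, I.Z.~Rothstein, Phys. Rev. D 86 (2012) 094012.

\bibitem{BCY} E.~Braaten, K.~Cheung, T.C.~Yuan, Phys. Rev. D 48 (1993) 4230; T.C.~Yuan, Phys. Rev. D 50 (1994) 5664.

\bibitem{EQ} E.J.~Eichten, C.~Quigg, Phys. Rev. D 52 (1995) 1726.

\bibitem{etac} LHCb Collaboration, Eur. Phys. J. C 75 (2015) 311; M.~Butenschoen, Z.-G.~He, B.A.~Kniehl, Phys. Rev. Lett. 114 (2015) 092004.

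\bibitem{BK} M.~Biernacki, J.~Krzy\.z, Ann. Univ. Mariae Curie-Sk\l odowska A 9 (1955) 135.

\bibitem{LHCb} LHCb Collaboration, JHEP 10 (2013) 115.

\bibitem{ZMMC} P.~Zhang, C.~Meng, Y.-Q.~Ma, K.-T.~Chao, JHEP 08 (2021) 111, arXiv:2011.04905.

\end{thebibliography}

\end{document}
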